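# Not every finite solvable group is the multiplicative group of a skew brace of nilpotent type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byott proved that a finite skew brace with nilpotent additive group has solvable multiplicative group. Cedó and Okniński conjectured that every finite solvable group arises in this way. We disprove the conjecture, even for groups of odd order. We also find where it starts to fail. It holds for solvable groups of Fitting length at most 2, of derived length at most 3, or with Sylow subgroups of class at most 3, and none of these bounds can be raised. As a consequence, some solvable Galois extensions of $\mathbb Q$ have no Hopf–Galois structure of nilpotent, or even supersolvable, type.

## 1. Introduction

Groups are finite unless stated otherwise. A *skew brace* [GV] is a set $B$ with two group operations $+$ and $\circ$ such that
$$a\circ(b+c)=a\circ b-a+a\circ c .$$
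The formula $\lambda_a(b)=-a+a\circ b$ defines a homomorphism $\lambda\colon(B,\circ)\to\operatorname{Aut}(B,+)$. The *socle* of $B$ is $\operatorname{Soc}(B)=\ker\lambda\cap Z(B,+)$.

A group is *IYB* if it is the multiplicative group $(B,\circ)$ of a skew brace with $(B,+)$ abelian. It is *NYB* if the same holds with $(B,+)$ nilpotent. The IYB groups are the permutation groups of finite involutive non-degenerate solutions of the Yang–Baxter equation [CJR].

### Previous results

IYB groups are solvable [ESS], and Byott [By] extended this to NYB groups. Bachiller [Ba] found $p$-groups that are not IYB, and Gong [Go] recently found supersolvable non-IYB groups whose Sylow subgroups are all IYB. All these examples are NYB, so they do not affect the following proposed converse to Byott's theorem.

**Conjecture** (Cedó–Okniński [CO, Conjecture 3.2]). *Every finite solvable group is NYB.*

Cedó and Okniński proved the conjecture for groups with a Sylow tower, and for solvable groups whose Sylow subgroups have nilpotency class at most 2. After partial results in [CO] and [MBJ], the latter groups were shown in [S2] to be even IYB.

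### New results

**Theorem A.** *The conjecture is false. For every prime $p$ there is a solvable group $G$ that is not the multiplicative group of any skew brace whose additive group has a normal $p$-complement. The group can be chosen as follows.*

1. *If $p$ is odd and $q$ is any prime dividing $p-1$, then $G$ is a $\{p,q\}$-group of Fitting length $3$. If $q$ is odd, then $G$ has odd order and derived length $4$.*
2. *If $p=2$, then $|G|=2^{43}3^67^6$, the Sylow $2$-subgroups have class $4$, and the other Sylow subgroups are abelian.*

**Theorem B.** *A solvable group is NYB if it has Fitting length at most $2$, or if it has derived length at most $3$, or if all its Sylow subgroups have class at most $3$.*

Theorem A shows that all three bounds in Theorem B are best possible. The case of Fitting length 2 is elementary, and the substance of Theorem B lies in the other two cases. We prove a prime-by-prime version, Theorem 6.1, which contains both NYB results of [CO].

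A Galois extension with group $G$ has a Hopf–Galois structure of type $N$ exactly when some skew brace has multiplicative group $G$ and additive group $N$ [SV, Appendix]. Supersolvable groups have normal 2-complements, and every solvable group is a Galois group over $\mathbb Q$ by Shafarevich's theorem. So Theorem A(2) gives the following.

**Corollary C.** *There is a finite Galois extension of $\mathbb Q$ with solvable Galois group that has no Hopf–Galois structure of supersolvable type.*

### Method

Our starting point is an idea of Smoktunowicz [Sm]. She regards the $\lambda$-action of one Sylow subgroup of a brace on another as a coprime linear action. An arithmetic condition forces this action to be trivial, which forces elements into the socle. She uses this to prove that certain solutions are multipermutation solutions.

We turn this mechanism into an obstruction. In Section 3, a multiplicity-one condition on a coprime action replaces her divisibility condition and forces a prescribed subgroup into the socle of a sub-skew brace. Section 4 gives a $p$-group $R$ with a normal subgroup $D$ that cannot lie in the socle of any skew brace on $R$. Section 5 combines the two. Section 6 proves Theorem B and is independent of Sections 3–5. No machine computation is used.

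## 2. Preliminaries

We use the standard facts on the action of a $p'$-group $Q$ on a $p$-group $X$ [KS, Chapter 8]:

- $X=[X,Q]C_X(Q)$, and the product is direct if $X$ is abelian;
- $[X,Q,Q]=[X,Q]$;
- fixed points of $Q$ lift from $Q$-invariant quotients.

The $Q$-composition factors of $X$ are simple $\mathbb F_pQ$-modules. By the last fact, $|X:C_X(Q)|$ is the product of the orders of the nontrivial ones.

An action of a group $G$ on the underlying set of a group $N$ is *affine* if it has the form
$$g\cdot n=\pi(g)\lambda_g(n),\qquad \pi(g)\in N,\quad \lambda_g\in\operatorname{Aut}(N).$$
Then $\lambda$ is a homomorphism and $g\cdot(mn)=(g\cdot m)\lambda_g(n)$. The action passes to the quotient of $N$ by any $\lambda(G)$-invariant normal subgroup.

In a skew brace, $(B,\circ)$ acts regularly and affinely on $(B,+)$ by left multiplication. Conversely, given a regular affine action of $G$ on $N$, transporting the group law of $N$ along the bijection $\pi$ gives a skew brace with multiplicative group $G$ and the same maps $\lambda_g$ [GV].

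Call $G$ **$p$-affine** if it has a transitive affine action on a $p$-group with point stabilizers of order prime to $p$.

**Lemma 2.1.**

1. *If $G$ is the multiplicative group of a skew brace whose additive group has a normal $p$-complement, then $G$ is $p$-affine.*
2. *$G$ is NYB if and only if it is $p$-affine for every prime $p$ dividing $|G|$.*

*Proof.* (1) Let $N$ be the additive group. Then $G$ acts transitively and affinely on $N/O_{p'}(N)$, which has order $|G|_p$.

(2) Necessity follows from (1). Conversely, take an action on a $p$-group $N_p$ as in the definition for each $p$. Then $|N_p|=|G|_p$. The diagonal action on the nilpotent group $\prod_pN_p$ is affine and has trivial stabilizers. Comparing orders shows that it is regular. ∎

## 3. Coprime action forces elements into the socle

**Proposition 3.1.** *Let $P$ and $N$ be $p$-groups, and let a $p'$-group $Q$ act on $P$ with $[P,Q]=P$. Suppose that $K=P\rtimes Q$ acts affinely on $N$, that $Q$ fixes $1\in N$, and that all point stabilizers in $P$ are trivial. Thus $Q$ acts on $N$ by automorphisms, and we put $C=C_N(Q)$. Assume that*

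*(i) the nontrivial $Q$-composition factors of $P$ are absolutely irreducible, and each occurs only once;*

*(ii) $|N:C|=|P:C_P(Q)|$.*

*Then $\lambda_u(s)=s$ and $\pi(u)s=s\pi(u)$ for all $u\in P$ and $s\in C$.*

*Proof.* Choose an unrefinable series $N=N_0>N_1>\dots>N_k=1$ of $\lambda(K)$-invariant normal subgroups of $N$. Put $W_j=N_j/N_{j+1}$, written additively.

Each $W_j$ is a chief factor of $N\rtimes_\lambda K$, so it is centralized by the normal $p$-subgroup $N\rtimes_\lambda P$. Hence $W_j$ is central in $N/N_{j+1}$, the group $\lambda(P)$ acts trivially on it, and it is a simple $\mathbb F_pQ$-module.

**Step 1: comparing composition factors.** For $s\in C$ put
$$P_j(s)=\{u\in P: u\cdot s\in sN_j\}.$$
This is the stabilizer in $P$ of a $Q$-fixed point of $N/N_j$, so it is a $Q$-invariant subgroup. We have $P_0(s)=P$ and $P_k(s)=1$.

For $u\in P_j(s)$ write $u\cdot s=sn_u$. Then $n_{uv}=n_u\lambda_u(n_v)$, and $n_{xux^{-1}}=\lambda_x(n_u)$ for $x\in Q$. Therefore
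$$f_{j,s}\colon P_j(s)\to W_j,\qquad u\mapsto n_uN_{j+1},$$
is a $Q$-equivariant homomorphism with kernel $P_{j+1}(s)$. It is either zero or surjective.

So the $Q$-composition factors of $P$, with multiplicities, are those $W_j$ for which $f_{j,s}\ne0$. By (ii), the nontrivial factors of $P$ and of $N$ have the same total order. Consequently
$$f_{j,s}\neq0\quad\text{for every } s\in C \text{ and every nontrivial module } W_j. \tag{1}$$

**Step 2: $\lambda(P)$ fixes $C$ pointwise.** We show by induction on $j$ that $\lambda_u(s)\in sN_j$ for all $u\in P$ and $s\in C$. The case $j=0$ is clear. Assume the statement for some $j<k$, and define
$$h_s\colon P\to W_j,\qquad h_s(u)=s^{-1}\lambda_u(s)N_{j+1}.$$
We must show that every $h_s$ is zero.

Since $\lambda(P)$ is trivial on $W_j$ and $Q$ fixes $s$, the map $h_s$ is a $Q$-equivariant homomorphism. Since $W_j$ is central in $N/N_{j+1}$, we have $h_{st}=h_s+h_t$ for $s,t\in C$.

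Recall that $u\cdot t=\pi(u)\lambda_u(t)$. By the induction hypothesis, $P_j(t)=\{u\in P:\pi(u)\in N_j\}$ for every $t\in C$. Call this group $P_j$. The same formula gives
$$f_{j,t}=f_{j,1}+h_t|_{P_j}\qquad(t\in C). \tag{2}$$

Suppose that $h_s\ne0$. Then $W_j$ is a quotient of $P=[P,Q]$, so it is a nontrivial module. By (i), it is not a composition factor of $\ker h_s$. By (1), it is a composition factor of $P_j$. Hence $h_s|_{P_j}\ne0$.

The two surjections $f_{j,1}$ and $h_s|_{P_j}$ have the same kernel, since otherwise $W_j$ would occur twice in $P_j$. They therefore differ by an element of $\operatorname{End}_Q(W_j)=\mathbb F_p$. Choose an integer $i$ with $f_{j,1}+i\,h_s|_{P_j}=0$. Then (2) gives $f_{j,s^i}=0$, contradicting (1). This completes the induction.

**Step 3: $\pi(P)$ centralizes $C$.** Put $\lambda'_g(n)=\pi(g)\lambda_g(n)\pi(g)^{-1}$. Then $g\cdot n=\lambda'_g(n)\pi(g)$. So the same permutation action is affine on the opposite group $N^{\mathrm{op}}$, with $\lambda'$ in place of $\lambda$. The hypotheses and the set $C$ are unchanged. Applying Step 2 to both $N^{\mathrm{op}}$ and $N$ gives
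$$s=\lambda'_u(s)=\pi(u)s\pi(u)^{-1}.\qquad ∎$$

## 4. A subgroup that cannot lie in the socle

Let $E=\langle x_1,x_2\rangle\cong C_p\times C_p$ and $\Lambda=\mathbb F_pE$. Put $\xi=x_1-1$ and $\eta=x_2-1$. Then $\Lambda=\mathbb F_p[\xi,\eta]/(\xi^p,\eta^p)$ is a local ring with maximal ideal $I=(\xi,\eta)$. Its $E$-fixed elements are the multiples of $\xi^{p-1}\eta^{p-1}$, so they lie in $I^2$. Also $y-1\notin I^2$ for $1\ne y\in E$.

Let $A=\Lambda\oplus\Lambda$, and define a surjective module homomorphism
$$\partial\colon A\to I,\qquad \partial(\alpha_1,\alpha_2)=\alpha_1\xi+\alpha_2\eta .$$
Put
$$R=\{(m,g)\in A\rtimes E:\ \partial m=g-1\},\qquad D=\ker\partial .$$
This is the classical construction underlying the Magnus embedding. The identity $gg'-1=(g-1)+g(g'-1)$ shows that $R$ is a subgroup of $A\rtimes E$.

We identify $D$ with the kernel of the projection of $R$ onto $E$. It is elementary abelian of order $p^{p^2+1}$, and conjugation in $R$ induces its given $E$-module structure. In particular $|R|=p^{p^2+3}$.

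**Proposition 4.1.** *No skew brace with multiplicative group $R$ contains $D$ in its socle.*

*Proof.* Suppose that $(R,+,\circ)$ is such a skew brace. For $d\in D$ and $r\in R$ we have $d\circ r=d+r=r+d$. So $D$ is a central subgroup of $(R,+)$, on which $+$ is the module addition. Moreover,
$$r+\lambda_r(d)=r\circ d=(r\circ d\circ r^{-1})\circ r=r+(r\circ d\circ r^{-1}).$$
Thus $\lambda$ factors through $E=R/D$ and restricts to the given action of $E$ on $D$.

The $p$-group $E$ acts by automorphisms on the nontrivial $p$-group $(R,+)/D$, so it fixes a nonzero element $b+D$. Write $b=(m_0,y)$, where $y\neq1$, and write
$$\lambda_g(b)=b+c(g),\qquad c(g)\in D\quad(g\in E).$$
Then $c(gg')=c(g)+g\,c(g')$. Since $A$ is a free $\Lambda$-module, $H^1(E,A)=0$. Hence there is $m\in A$ with $c(g)=(g-1)m$ for all $g\in E$. Applying $\partial$ shows that $\partial m$ is fixed by $E$, so $\partial m\in I^2$. It follows that
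$$\partial(m_0-m)\equiv y-1\not\equiv0\pmod{I^2}.$$
Thus $m_0-m\notin IA$, and one coordinate of $m_0-m$ is a unit of $\Lambda$.

Put $\nu=1+y+\dots+y^{p-1}$. We compute the $p$-th multiplicative power of $b$ in two ways. In $A\rtimes E$ it equals $\nu m_0\in D$. In the skew brace, because $D$ is additively central, it equals
$$b+\lambda_y(b)+\dots+\lambda_{y^{p-1}}(b)=pb+\sum_{i=0}^{p-1}(y^i-1)m=pb+\nu m .$$
Hence $pb=\nu(m_0-m)\in D$.

On the other hand, $\lambda_g(pb)=p(b+c(g))=pb$ for every $g\in E$. So $\nu(m_0-m)$ is fixed by $E$. Looking at the unit coordinate of $m_0-m$, we conclude that $g\nu=\nu$ for all $g\in E$. This is false for $g\notin\langle y\rangle$. ∎

## 5. The counterexamples

Keep $E$, $R$ and $D$ from Section 4. Choose the following data:

- a solvable $p'$-group $Q_0$;
- an $\mathbb F_pQ_0$-module $U$ that is a direct sum of pairwise non-isomorphic, nontrivial, absolutely irreducible modules;
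- a $Q_0$-invariant bilinear form $\beta_0$ on $U$ that is not symmetric;
- an $E$-invariant subset $\Omega$ of $D$ that spans $D$.

Explicit choices are given at the end of the section.

Put $V=U^\Omega$ and $Q=Q_0^\Omega$, with $Q$ acting on $V$ coordinatewise. The group $R$ permutes the coordinates of both through its action on $\Omega$. Thus $L=Q\rtimes R$ acts on $V$. It also acts by conjugation on its normal subgroup $D$, with $Q$ acting trivially. The bilinear map
$$\beta\colon V\times V\to D,\qquad \beta(v,w)=\sum_{\omega\in\Omega}\beta_0(v_\omega,w_\omega)\,\omega$$
is $L$-equivariant. Hence $L$ acts by automorphisms on the group $P=V\times D$ with product
$$(v,d)(w,e)=(v+w,\ d+e+\beta(v,w)).$$

The copy of $D$ in $P$ is central, and the copy of $D$ in $L$ acts trivially on $P$. The group $L$ acts in the same way on both copies. Therefore
$$\Delta=\{((0,d),d^{-1}):d\in D\}$$
is a normal subgroup of $P\rtimes L$. Define
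$$G=(P\rtimes L)/\Delta .$$

Both $P$ and $L$ embed in $G$, and
$$G=PL,\qquad P\cap L=D,\qquad G/P\cong Q\rtimes E,\qquad |G|=|V|\,|R|\,|Q|.$$
In particular $G$ is solvable and $Q$ is a Hall $p'$-subgroup. We claim that
$$C_P(Q)=D,\qquad N_G(Q)=L,\qquad [P,Q]=P. \tag{3}$$
The first equality holds because $C_V(Q)=0$. The second follows from $G=PL$ and $N_P(Q)=C_P(Q)$.

For the third, note that the commutator of $(v,d)$ and $(w,e)$ is $\beta(v,w)-\beta(w,v)$. As $\beta_0$ is not symmetric, $P'$ contains every $\omega\in\Omega$, so $P'=D$. Since $[V,Q]=V$, we get $P=[P,Q]P'$. Now $P'\le\Phi(P)$ gives $P=[P,Q]$.

**Theorem 5.1.** *The group $G$ is not $p$-affine.*

*Proof.* Suppose that $G$ acts transitively and affinely on a $p$-group $N$ with $p'$-stabilizers. The stabilizer of $1$ is a Hall $p'$-subgroup, hence conjugate to $Q$. After composing the action with an inner automorphism of $G$, we may assume that it equals $Q$.

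The fixed points of $Q$ form the subgroup
$$C=C_N(Q)=N_G(Q)\cdot1=R\cdot1,$$
and $R$ acts regularly on $C$. For $r\in R$ and $s\in C$ we have $\pi(r)=r\cdot1\in C$ and $\lambda_r(s)=\pi(r)^{-1}(r\cdot s)\in C$. So the action of $R$ on $C$ is affine. It defines a skew brace with multiplicative group $R$ and additive group $C$.

We check the hypotheses of Proposition 3.1 for $PQ$. By (3), $[P,Q]=P$. Point stabilizers in $P$ are trivial because $P$ is a $p$-group.

The nontrivial $Q$-composition factors of $P$ are the simple summands of the coordinates of $V$. They are absolutely irreducible. Summands in the same coordinate are non-isomorphic by the choice of $U$. Summands in different coordinates are non-isomorphic because different direct factors of $Q$ act nontrivially on them. This gives (i). Finally,
$$|N:C|=|V|\,|R|/|R|=|V|=|P:C_P(Q)|,$$
which is (ii).

Now $D=P\cap R$. By Proposition 3.1, every $d\in D$ satisfies $\lambda_d|_C=\mathrm{id}$ and $\pi(d)\in Z(C)$. So $D$ lies in the socle of the skew brace on $R$, contradicting Proposition 4.1. ∎

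### Proof of Theorem A

By Lemma 2.1 and Theorem 5.1, it remains to supply the data and check the stated invariants. We prove upper bounds for the Fitting length, derived length and class. Theorem 6.1 below shows that smaller values would make $G$ $p$-affine, so these bounds are equalities.

**The case of odd $p$.** Let $q$ be a prime dividing $p-1$. Take $\Omega=D$ and $U=\mathbb F_p^2$.

If $q=2$, let $Q_0$ be a quaternion subgroup of order 8 in $\mathrm{SL}_2(p)$, and let $\beta_0=\det$. The module $U$ is absolutely irreducible because $Q_0$ is a nonabelian $p'$-group.

If $q$ is odd, let $Q_0\le\mathbb F_p^\times$ have order $q$. Let it act by $t(a,b)=(ta,t^{-1}b)$, and put $\beta_0((a,b),(a',b'))=ab'$. The characters $t$ and $t^{-1}$ are distinct and nontrivial.

In both cases the normal series $1<P<PQ<G$ has nilpotent factors. When $q$ is odd, the series $1<D<P<PQ<G$ has abelian factors. This proves (1).

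**The case $p=2$.** Let $Q_0=C_7\rtimes C_3$ act on $X=\mathbb F_8$ by multiplications and field automorphisms. Over $\overline{\mathbb F}_2$, an element of order 7 has three distinct eigenvalues $\zeta,\zeta^2,\zeta^4$ on $X$, and $C_3$ permutes the eigenlines transitively. Hence $X$ is an absolutely irreducible $\mathbb F_2Q_0$-module. The eigenvalues on the dual $X^*$ are $\zeta^6,\zeta^5,\zeta^3$, so $X^*\not\cong X$. Take
$$U=X\oplus X^*,\qquad \beta_0((x,f),(x',f'))=f(x').$$

Let $\Omega$ be the union of the following three $E$-orbits in $D$:
$$\{(\xi,0),\ (\xi+\xi\eta,0)\},\qquad \{(0,\eta),\ (0,\eta+\xi\eta)\},$$
$$\{(\xi+\eta+\xi\eta,\ \xi+\eta),\ (\xi+\eta,\ \xi+\eta+\xi\eta)\}.$$
These six vectors span a space of dimension $5=\dim D$. So $|V|=2^{36}$, $|R|=2^7$ and $|Q|=21^6$, which gives the stated order. The Sylow 3- and 7-subgroups are elementary abelian.

Let $S=PR$, a Sylow 2-subgroup. Then $S/D\cong V\rtimes E$. On the coordinates belonging to any one orbit, $E$ acts through a group of order 2. Hence $I^2V=0$ and $\gamma_3(S)\le D$. The group $S$ acts on $D$ through $E$. Since $D\subseteq IA$ and $I^3=0$, we get $\gamma_5(S)\le I^2D=0$. This proves (2). ∎

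## 6. The positive result

Recall that a solvable group $G$ has $p$-length at most 1 exactly when $G/O_{p'}(G)$ has a normal Sylow $p$-subgroup.

**Theorem 6.1.** *A solvable group $G$ is $p$-affine in each of the following cases:*

*(a) $G$ has $p$-length at most $1$;*

*(b) $G$ has derived length at most $3$;*

*(c) the Sylow $p$-subgroups of $G$ have class at most $3$.*

Groups of Fitting length at most 2, and groups with a Sylow tower, satisfy (a) for every $p$. So Theorem B follows from Theorem 6.1 and Lemma 2.1.

The idea of gluing along a central intersection with a Hall normalizer comes from the class-two argument in [CO]. We use it one prime at a time.

**Lemma 6.2.** *Let $G=ML$ be solvable, where $M$ is a normal $p$-subgroup and $L$ is a subgroup of $p$-length at most $1$. Suppose that $D=M\cap L$ is central both in $M$ and in a Sylow $p$-subgroup $R$ of $L$. Then $G$ is $p$-affine.*

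*Proof.* Identify $R$ with its image in $L/O_{p'}(L)$, and write $L/O_{p'}(L)=R\rtimes H$. If $l\in L$ has image $r_lh_l$ with $r_l\in R$ and $h_l\in H$, put
$$l\cdot r=r_l\,h_lrh_l^{-1}\qquad(r\in R).$$
This is a transitive affine action of $L$ on $R$. Since $D$ is normal in $L$ and central in $R$, we have $h_ldh_l^{-1}=ldl^{-1}$ for $d\in D$.

The group $M\rtimes L$ acts transitively and affinely on $M\times R$ by
$$(m,l)\cdot(x,r)=(m\,lxl^{-1},\ l\cdot r).$$
The automorphism parts of these maps preserve the central subgroup $Z_0=\{(d,d^{-1}):d\in D\}$ of $M\times R$. So the action descends to $N=(M\times R)/Z_0$.

The kernel of the multiplication map $M\rtimes L\to G$ consists of the pairs $(d,d^{-1})$ with $d\in D$. Such a pair sends $(x,r)$ to $(xd,rd^{-1})$, so it acts trivially on $N$. Thus $G$ acts transitively and affinely on $N$, and $|N|=|M||R|/|D|=|G|_p$. ∎

*Proof of Theorem 6.1.* Case (a) is Lemma 6.2 with $M=1$.

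In cases (b) and (c), the group $G$ has $p$-length at most 2. For (b), this holds because $G''$ is abelian and the metabelian group $G/G''$ has $p$-length at most 1. For (c), the Sylow $p$-subgroups are metabelian, and the $p$-length of a solvable group is at most the derived length of its Sylow $p$-subgroups. That theorem is due to Hall and Higman [HH] for odd $p$, and to Bryukhanova [Br] for $p=2$.

The hypotheses pass to quotients, and $G$ is $p$-affine if $G/O_{p'}(G)$ is. So assume $O_{p'}(G)=1$.

Put $P=O_p(G)$, and let $T$ be the subgroup generated by all Sylow $p$-subgroups of $G$. Since $G/P$ has $p$-length at most 1, the group $T/P$ has a normal $p$-complement. This complement is $PQ/P$, where $Q$ is a Hall $p'$-subgroup of $T$, and $PQ$ is normal in $G$. Put
$$L=N_G(Q),\qquad M=[P,Q].$$

The Frattini argument gives $G=PL$, so $M$ is normal in $G$. Coprime action gives $P=MC_P(Q)$ and $M=[M,Q]$. In particular $Q$ has no nontrivial fixed points on $M/M'$. Hence
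$$G=ML,\qquad D:=M\cap L=C_M(Q)\le M'.$$
The normal subgroup $L\cap T$ of $L$ has $p'$-index and has the normal $p$-complement $Q$. So $L$ has $p$-length at most 1. Let $R$ be a Sylow $p$-subgroup of $L$. It contains the normal $p$-subgroup $D$. By Lemma 6.2, it suffices to show that $M$ and $R$ centralize $D$.

*Case (b).* Since $T$ is generated by $p$-elements, its image in $G/G'$ is a $p$-group. Hence $Q\le G'$. Then $M=[P,Q]\le G'$, and so $M=[M,Q]\le G''$. Thus $M$ is abelian and $D=1$.

*Case (c).* The group $S=MR$ is a Sylow $p$-subgroup of $G$, and $T=SQ$. Hence the Sylow $p$-subgroups of $G$ are the conjugates $S^x$ with $x\in Q$. Put
$$M_0=\prod_{x\in Q}[M,S^x],$$
a product of normal subgroups of $M$. Every $S^x$ normalizes $M_0$ and acts trivially on $M/M_0$. The same is then true of $T$, and hence of $Q$. As $M=[M,Q]$, we get $M_0=M$. Therefore
$$M'=[M_0,M]=\prod_{x\in Q}Z^x,\qquad\text{where } Z=[M,S,M]\le\gamma_3(S)\le Z(S).$$
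Each $Z^x$ centralizes $M$, so $D\le M'\le Z(M)$.

Since $M'$ is abelian, the formula $\tau(z)=\prod_{x\in Q}z^x$ defines a homomorphism $\tau\colon M'\to D$. It is surjective because its restriction to $D$ is the $|Q|$-th power map. Also $\tau(z^x)=\tau(z)$ for $x\in Q$, so $D=\tau(Z)$.

Finally, $R$ centralizes $Z$ and normalizes $Q$. For $z\in Z$ and $r\in R$ this gives
$$\tau(z)^r=\prod_{x\in Q}(z^r)^{r^{-1}xr}=\tau(z).$$
So $R$ centralizes $D$. ∎

## 7. A complement: abelian type at class three

In the class-three case of Theorem B, NYB cannot be replaced by IYB, in contrast with class two [S2]. We include a short example to complete the picture, without claiming priority for it.

Take the quotient of the free group of rank 2 by the fourth term of its Zassenhaus 3-filtration. Its layers have dimensions $2,1,4$ over $\mathbb F_3$. The last layer is central and contains the third term of the lower central series, which has dimension 2.

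By the Schur–Zassenhaus theorem, the action of $Q=Q_8\le\mathrm{SL}_2(3)$ on the first layer $V$ lifts to this group. Factor out a $Q$-invariant complement to $\gamma_3$ in the last layer. The result is a two-generator group $P$ of order $3^5$ and class 3, with lower central factors $V,\mathbb F_3,V$.

**Proposition 7.1.** *The group $P\rtimes Q_8$, of order $1944$, is not IYB.*

*Proof.* Otherwise, as in Lemma 2.1, it acts affinely on an abelian 3-group $(N,+)$ with $P$ regular, and we may assume that $Q$ fixes $0$. Form the series $N_j$ and the maps $f_{j,0}$ as in Step 1 of Proposition 3.1. Since $|P|=|N|$, all these maps are onto. Thus $N_3=0$, $W_0\cong V$, and $W_1$ is either $V$ or the trivial module.

The formula $(u,v)\mapsto(\lambda_u-1)\pi(v)+N_2$ defines a $Q$-equivariant bilinear map $V\times V\to W_1$. If $W_1\cong V$, this map is zero because $-1\in Q$. If $W_1$ is trivial, it is a multiple of the determinant. In both cases it is alternating.

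Let $P$ act linearly on $N\oplus\mathbb Z$ by $u(n,k)=(\lambda_u(n)+k\pi(u),k)$, and put $e=(0,1)$. For $u,v\in P$ consider the operators $x=u-1$ and $y=v-1$. Any product of four such operators is zero. By the previous paragraph, $x^2e$ and $(xy+yx)e$ lie in $N_2$, which is annihilated by $x$, $y$ and $3$. Hence
$$([u,[u,v]]-1)e=(x^2y-2xyx+yx^2)e=3x^2ye=0 .$$
By regularity, $[u,[u,v]]=1$ for all $u,v\in P$. This is impossible in a two-generator group of class 3. ∎

Thus, for solvable groups whose Sylow subgroups have class at most $c$, an abelian additive group always exists exactly when $c\le2$, and a nilpotent one always exists exactly when $c\le3$.
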